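\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Problem}
\newenvironment{proof}{\noindent{\sc Proof}.}{\hfill$\Box$\bigskip}
\newenvironment{proofof}[1]{\noindent{\sc Proof of #1}.}{\hfill$\Box$\bigskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}

\title{Decomposing complete bipartite multigraphs \\ into cycles of variable lengths: \\ a complete solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $\lambda$, $a$, and $b$, we determine the lists of cycle lengths into which the complete bipartite multigraph $\lambda K_{a,b}$ can be decomposed (plus a 1-factor if the degrees are odd). For $\lambda=1$ this is the bipartite analogue of Alspach's Conjecture, and the obvious necessary conditions suffice except for one list in $K_{4,4}$. When 2-cycles are present there are further exceptions, including a family of unbounded order. As an application, we show that a complete multipartite multigraph with at least three parts, all of even size at least $m$, decomposes into cycles of any even lengths between $4$ and $2m$ that have the correct sum.
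\end{abstract}

\section{Introduction}

To {\em decompose} a graph is to partition its edges into subgraphs. Following Bahmanian and \v{S}ajna \cite{BS}, a {\em $(c_1,\dots,c_k)$-cycle decomposition} of a graph $\G$ consists of cycles of lengths $c_1,\dots,c_k$ when all degrees of $\G$ are even, and of such cycles together with a 1-factor when all degrees are odd. Two parallel edges form a 2-cycle.

For complete multigraphs these decompositions are fully understood. The case $\lambda=1$ of the next theorem was conjectured by Alspach \cite{Als} and proved by Bryant, Horsley, and Pettersson \cite{BHP}. The general case is due to Bryant, Horsley, Maenhaut, and Smith \cite{BHMS}.

\begin{theo} {\rm \cite{BHMS,BHP}}
The multigraph $\lambda K_n$ has a $(c_1,\dots,c_k)$-cycle decomposition if and only if $2\le c_i\le n$ for all $i$; $\sum c_i=n\lfloor\frac{\lambda(n-1)}2\rfloor$; $\sum_{c_i\ge3}c_i\ge n\lfloor\frac{n-1}2\rfloor$ when $\lambda$ is odd; and $\max c_i\le\frac\lambda2\binom n2-k+2$ when $\lambda$ is even.
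\end{theo}

Bahmanian and \v{S}ajna asked for the corresponding result for the complete equipartite multigraph $\lambda K_{n\times m}$, which has $n$ parts of size $m$.

\begin{problem}\label{prob} {\rm \cite{BS} For which $\lambda$, $m$, $n$, and $c_1,\dots,c_k$ does $\lambda K_{n\times m}$ have a $(c_1,\dots,c_k)$-cycle decomposition?}
\end{problem}

They constructed such decompositions with all lengths divisible by $m$. For $n=2$, their construction gives Hamilton cycles.

The bipartite case has a long history. For $K_{a,b}$ with $a\le b$, uniform cycle lengths were settled by Sotteau \cite{Sot}, and, when a 1-factor is present, in \cite{ADDG,MPS}. Lengths in $\{4,6,8\}$ were settled in \cite{CFH}, and lists with the two lengths $4$ and $c$ were studied in \cite{CF}. The most general result is that of Horsley \cite{Hor}. It covers lists in which the longest cycle has length at most $a$, half of the natural bound, and is at most three times as long as the second longest. Horsley notes that he could not find a bipartite analogue of the lemma used for long cycles in complete graphs \cite{BH}. Asplund, Chaffee, and Hammer \cite{ACH} stated the standard necessary conditions for multigraphs of even degree and extended Horsley's method of merging cycles to them. That method works with cycles of combined length at most $2a+2$.

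Our main result solves Problem~\ref{prob} for $n=2$, and allows parts of different sizes. (The case $a=1$ is trivial.)

\begin{theo}\label{main}
Let $\lambda\ge1$ and $2\le a\le b$. Let $c_1,\dots,c_k$ be positive integers, and let $M$ be the list of those $c_i$ that exceed $2$. Then $\lambda K_{a,b}$ has a $(c_1,\dots,c_k)$-cycle decomposition if and only if
\begin{description}
\item[(A1)] $\lambda a$ and $\lambda b$ are both even, or $a=b$;
\item[(A2)] each $c_i$ is even and at most $2a$;
\item[(A3)] $\sum c_i=2b\lfloor\lambda a/2\rfloor$;
\item[(A4)] if $\lambda$ is odd, then $\sum_{c_i>2}c_i\ge2b\lfloor a/2\rfloor$;
\item[(A5)] if $\lambda$ is even, then $\max c_i\le\frac12\lambda ab-k+2$;
\end{description}
and none of the following holds:
\begin{description}
\item[(E1)] $a=b=2$, and the number of entries of $M$ is not congruent to $\lambda$ modulo $2$;
\item[(E2)] $\lambda$ is odd, $a=b=4$, and $M$ is $(8,4,4)$ or $(8,8,8)$;
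\item[(E3)] $\lambda$ is even, $a=b$ is even, and $M=(2a,2a,2a)$.
\end{description}
\end{theo}

Exception (E3) shows that the necessary conditions listed in \cite{ACH,BS} fail to be sufficient for arbitrarily large orders. Without 2-cycles, the only exception left is the one in $K_{4,4}$ known from \cite{CFH}.

\begin{cor}\label{cor}
If all $c_i\ge4$, then {\rm (A1)--(A3)} are necessary and sufficient, except that $K_{4,4}$ has no $(8,4,4)$-cycle decomposition.
\end{cor}

For more than two parts we obtain a partial result. Even cycles of one length $c$ in complete multipartite graphs were treated in \cite{CB} for $c\le8$, and in \cite{Hor} when all parts have even size at least $c+2$.

\begin{theo}\label{multi}
Let $m$ be even, and let $\G$ be a $\lambda$-fold complete multipartite graph with at least three parts, each of even size at least $m$. If $c_1,\dots,c_k$ are even, $4\le c_i\le2m$, and $\sum c_i=|E(\G)|$, then $\G$ has a $(c_1,\dots,c_k)$-cycle decomposition.
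\end{theo}

Section 2 develops the tools. The central one lets us add two vertices to a part and lengthen many cycles by four edges at once, so that long cycles need not be built by merging. Theorem~\ref{main} is proved in Section 3, and Theorem~\ref{multi} in Section 4. Section 5 contains direct constructions for the few lists that the induction does not reach.

\section{Preliminaries}

We write $(v_1,\dots,v_t)$ for a cycle and $[v_0,\dots,v_t]$ for a path. A graph with $2\ell$ edges has {\em half-length} $\ell$. A list $L=(\ell_1,\dots,\ell_s)$ of half-lengths is non-increasing unless stated otherwise, and exponents denote repeated entries. It has $|L|=s$ entries, with sum $\sigma(L)$.

The vertices in the part of size $a$ of $K_{a,b}$ are {\em rows}, and the others are {\em columns}. The {\em sum} of a family of subgraphs of the simple graph $K_{a,b}$ consists of the edges that lie in an odd number of them. A family of cycles with half-lengths $L$ is an {\em even system} for $L$ if its sum is empty. It is an {\em odd system} if its sum is $K_{a,b}$ (for $a,b$ even) or $K_{a,a}$ minus a 1-factor (for $a=b$ odd). The {\em load} of a row is the number of cycles containing it.

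By adding 2-cycles, and the 1-factor if there is one, we can regard an even (odd) system as a decomposition of $\Lambda K_{a,b}$ for any large even (odd) $\Lambda$. Conversely, the longer cycles of such a decomposition form a system. We pass freely between these two descriptions.

\subsection*{Switching and detachment}

Our first tool is the edge switching of Bryant, Horsley, and Maenhaut \cite{BHM}; see also \cite{BH,Hor}. We regard a decomposition of a bipartite graph as an edge colouring. Two vertices $x,x'$ of the same part are {\em twins} if every vertex is joined to both by equally many edges. To {\em flip} an edge at $x$ or $x'$ is to replace that end by the other twin, keeping the colour.

\begin{lemma}\label{switch}
Let some of the edges at twins $x,x'$ be arranged in disjoint pairs, and call the other edges at $x,x'$ {\em loose}. For every loose edge $e$ there is a loose edge $f\ne e$ such that flipping $e$, $f$, and both edges of some of the pairs leaves all edge multiplicities unchanged.
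\end{lemma}

\begin{proof}
For each vertex $v$, match the edges $xv$ with the edges $x'v$. Starting at $e$, follow this matching and the given pairs alternately, until another loose edge $f$ is reached. Flip all the edges visited. Matched edges are flipped together, so no multiplicity changes.
\end{proof}

A graph $F$ is {\em rooted} at $\omega$ if all its degrees are even and $F-\omega$ is a forest. We use the following {\em standard pairs} in the colour classes.
\begin{description}
\item[(S1)] If a cycle contains just one twin, pair its two edges there. If it contains both, pair the end edges of each of its two paths from $x$ to $x'$. Flipping any of these pairs gives a cycle of the same length.
\item[(S2)] If a class has degree $1$ at both twins, pair these two edges.
\item[(S3)] Let $F$ be rooted at $\omega\notin\{x,x'\}$. If $F-\omega$ has a path from $x$ to $x'$, first pair its end edges. Then form as many pairs as possible with one edge at each twin. Pair the remaining {\em excess} edges arbitrarily.
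\end{description}
In (S3), each component of $F-\{\omega,x,x'\}$ sends at most one edge to $\{x,x'\}$, except for the component containing the interior of the path, which sends the two end edges. Hence $F$ remains rooted when any of its pairs are flipped. Its new degrees at $x$ and $x'$ lie between the old ones and have the same sum.

The next lemma adapts the balancing argument of \cite{BHM} to rooted graphs.

\begin{lemma}\label{balance}
Let a bipartite graph be decomposed into cycles, rooted graphs, and possibly one further graph $J$. Let $U$ be a set of pairwise twins that contains no root and on which $J$ has degree $1$. Then the decomposition can be modified so that the degrees of each rooted graph on $U$ differ by at most two. Every class keeps its type, its size, and its degrees outside $U$, and $J$ keeps all its degrees.
\end{lemma}

\begin{proof}
Suppose that a rooted graph $F$ has $d_F(x)\ge d_F(x')+4$ with $x,x'\in U$. Take the standard pairs, but leave the excess edges of $F$ loose. Lemma~\ref{switch} brings the two degrees of $F$ strictly closer, and moves those of no other rooted graph further apart. The sum of the squared degrees of the rooted graphs decreases, so the process ends.
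\end{proof}

It follows that multiplicities only have to be controlled modulo $2$ and on average.

\begin{lemma}\label{parity}
Assume {\rm (A1)}. Suppose that $K_{a,b}$ has a system for $L$, even or odd according as $\lambda$ is even or odd, in which all loads are at most $\lfloor\lambda b/2\rfloor$. Then $\lambda K_{a,b}$ decomposes into cycles with half-lengths $L$, some $2$-cycles, and a 1-factor if the degrees are odd.
\end{lemma}

\begin{proof}
Place the system, with its 1-factor if any, in $\Lambda K_{a,b}$, where $\Lambda\equiv\lambda\pmod2$ is large. The unused edges at a row $v$ form a graph $W_v$ rooted at $v$, with at least $(\Lambda-\lambda)b$ edges. Apply Lemma~\ref{balance} to the set of columns. The multiplicities in $W_v$ are now even, differ by at most two, and average at least $\Lambda-\lambda$. So all of them are at least $\Lambda-\lambda$. Delete this many unused edges between each row and column, and split the remaining unused edges into 2-cycles.
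\end{proof}

In the next three lemmas the parts are called $X$ and $Y$, and either may be the set of rows. An {\em $X$-path} is a path with both ends in $X$. A {\em mixed decomposition} of $\Lambda K_{X,Y}$ consists of cycles, $X$-paths and, if $\Lambda|Y|$ is odd, a matching $J$ that covers $Y$ and misses $\delta\in\{0,2\}$ vertices of $X$. If there is no $J$, we put $\delta=0$.

We form $\G_\omega$ by joining a new vertex $\omega$ to each vertex of $X$ by $N$ edges, where $N$ is large and even. We extend $J$ by an edge to $\omega$ from each of the $\delta$ missed vertices. Once the paths have been completed to graphs with even degrees by edges at $\omega$, the unused edges at $\omega$ form a graph $W$ with even degrees. Thus $W$ is rooted at $\omega$.

\begin{lemma}\label{open}
In a mixed decomposition, let $D$ be a cycle of length at least $4$, and let $R$ be another such cycle or an $X$-path with at least one edge. Suppose that each of $D,R$ misses a vertex of $X$, and that one of them misses two. Then the decomposition can be modified as follows.
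\begin{enumerate}
\item $D$ becomes an $X$-path.
\item If $R$ is a cycle, it becomes an $X$-path with the same ends as $D$. If $R$ is a path, it becomes a union of two vertex-disjoint $X$-paths, one of which may be trivial.
\end{enumerate}
All classes keep their sizes. The other classes keep their types and their vertices in $Y$.
\end{lemma}

\begin{proof}
Close every $X$-path to a cycle through $\omega$, so that $R$ is a cycle of $\G_\omega$. It suffices to turn $D$ and $R$ into two paths with the same ends in $X$, and then delete $\omega$.

Let $x,x'\in X$, where $x$ is on $D$, $x'$ is not on $D$, and exactly one of them is on $R$. Leave the four edges of $D$ and $R$ at $x,x'$ loose, and use standard pairs elsewhere. Apply Lemma~\ref{switch} with $e$ in $D$. If $f$ is in $R$, both cycles become paths from $x$ to $x'$, and we are done. Otherwise $x$ is replaced by $x'$ in $D$, and $R$ is unchanged. We may assume that this second outcome always occurs.

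Think of the vertices of $X$ on $D$ and on $R$ as occupying fixed positions along these cycles. A position on $D$ and a position on $R$ are {\em glued} if they hold the same vertex. The move above with $x'$ on $R$ glues any two unglued positions, one on each cycle. The move with $x$ on $R$ unglues any glued pair, provided that some vertex of $X$ lies on neither cycle.

Let $p\le q$ be the numbers of positions on the two cycles, so that $p\le|X|-2$ and $q\le|X|-1$. By gluing, we obtain an injection from the set of $p$ positions to the set of $q$ positions. From such a state any one pair can be unglued, and if $p=q$ any two pairs can. If $p<q$, we can therefore change one value of the injection to any unused value. If $p=q$, we can transpose any two values. In both cases every injection can be reached.

Choose paths $[x,w,y]$ in $D$ and $[x',w',y']$ in $R$, with $w,w'\in Y$, taking $w=w'$ if the cycles share a vertex of $Y$. Reach an injection that glues the positions of $x$ and $x'$, and also those of $y$ and $y'$. Then unglue the second pair. Keeping the same names for the vertices in these positions, we have $x=x'$, $y\notin V(R)$, and $y'\notin V(D)$. Exchanging $[x,w,y]$ and $[x,w',y']$ now turns both cycles into paths from $y$ to $y'$.
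\end{proof}

\begin{lemma}\label{groups}
Let positive integers $d_1,\dots,d_q\le|X|-2$ be partitioned into groups. Suppose that a mixed decomposition has, for each group, its own cycle (of length at least $4$) or $X$-path whose half-length is the sum of the group. If $q=1$, suppose that it is a path. Then these classes can be replaced by graphs $T_1,\dots,T_q$ of half-lengths $d_1,\dots,d_q$, each a union of at most two vertex-disjoint $X$-paths, while the other classes keep their types and sizes. If the classes replaced are all cycles, we may require $T_1$ to be a single path.
\end{lemma}

\begin{proof}
For each group with several members, cut its cycle or path into $X$-paths of the required sizes. Apply Lemma~\ref{open} to the remaining cycles in pairs. If one is left over, apply Lemma~\ref{open} to it and to one of the paths $T_i$ already obtained. Only this last $T_i$ can fail to be a single path.

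For the final assertion, suppose that a cycle must be left over. If $d_1$ forms a group by itself, let its cycle be the one left over. Otherwise take $T_i$ from the group of $d_1$, with $i\ne1$.
\end{proof}

The next lemma is an amalgamation-detachment argument in the spirit of \cite{BS,Hil,HR}: the vertex $\omega$ stands for two new vertices.

\begin{lemma}\label{extend}
Let the $X$-paths of a mixed decomposition of $\Lambda K_{X,Y}$ be distributed among graphs $T_1,\dots,T_q$, some possibly empty. Suppose that $T_i$ is a union of at most $e_i\in\{1,2\}$ vertex-disjoint paths and has half-length $d_i\le|X|-e_i$, and that $2\sum e_i+\delta=2|X|$. Join two new vertices $\alpha,\beta$ to every vertex of $X$ by one edge each. The resulting graph decomposes into:
\begin{itemize}
\item cycles of the same lengths as those in the mixed decomposition;
\item a cycle of half-length $d_i+2$ for each $i$ with $e_i=2$;
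\item a path from $\alpha$ to $\beta$ of half-length $d_i+1$ for each $i$ with $e_i=1$;
\item if $J$ is present, a matching that covers $X\cup Y$, and covers $\alpha,\beta$ exactly when $\delta=2$.
\end{itemize}
\end{lemma}

\begin{proof}
In $\G_\omega$, extend $T_i$ to a graph $F_i$ rooted at $\omega$ and of degree $2e_i$ there, by closing its paths and adding 2-cycles at $\omega$ as needed. Apply Lemma~\ref{balance} to $X$ and then to $Y$.

The degrees of $F_i$ sum to $2(d_i+e_i)\le2|X|$ on $X$ and to $2d_i\le2|Y|$ on $Y$. Within each part they are even and differ by at most two, so all of them are $0$ or $2$. As $F_i-\omega$ is a forest, $F_i$ consists of $e_i$ cycles meeting only at $\omega$. Likewise $W$ has average degree $N-2$ on $X$, so it has degree $N-2$ at every vertex of $X$. Delete $W$. Each vertex of $X$ is now joined to $\omega$ by two edges.

Define two perfect matchings on the set of edges at $\omega$. The first matches parallel edges. The second matches the two edges of each cycle of each $F_i$, and the two edges of $J$ if $\delta=2$. Their union is bipartite. So the edges at $\omega$ can be reassigned to $\alpha$ and $\beta$ in such a way that every matched couple is separated. This is the required decomposition.
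\end{proof}

\subsection*{Even systems}

Call a list $L=(\ell_1,\dots,\ell_s)$ {\em feasible} for $K_{a,b}$ if its entries lie in $[2,a]$, it is not $(a,a,a)$ with $a=b$ even, and it is empty or satisfies
\begin{equation}\label{poly}
\ell_1-1\le\sum_{i\ge2}(\ell_i-1).
\end{equation}
Since $\ell_i\le2(\ell_i-1)$, a list that violates (\ref{poly}) has $\sigma(L)\le3\ell_1-4$.

A {\em triple} is an even system of three cycles. Each edge of a triple lies on exactly two of its cycles, and any two of the cycles share an edge. A vertex on all three cycles meets exactly one edge of each pairwise intersection. For example, the complements of three disjoint 1-factors of $K_{3,3}$ form a triple.

We enlarge triples in two ways. {\em Subdividing} an edge inserts a new row and a new column into it, which adds $1$ to two of the half-lengths. {\em Inflating} a vertex $v$ that lies on all three cycles replaces it by a copy of $K_{2,3}$, whose three vertices of degree $2$ take over the edges at $v$. The cycles are routed through this copy as in the above triple of $K_{3,3}$ with one vertex deleted. This adds two rows and two columns, and adds $2$ to each half-length.

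\begin{lemma}\label{base}
For each $n\ge3$, the graph $K_{n,n}$ has a triple for $(n,n,n-1)$ in which no edge joins the two vertices missed by the shortest cycle.
\end{lemma}

\begin{proof}
Take the Hamilton cycle $(x_1,w_1,\dots,x_n,w_n)$. For $n=3$ use the short cycle $(x_1,w_1,x_3,w_2)$, and for $n=4$ use $(x_2,w_1,x_4,w_4,x_3,w_3)$. In each case the sum of the two cycles is a Hamilton cycle. For larger $n$, inflate.
\end{proof}

If a system contains a cycle of half-length $t$, and there is an even system for $(t,\ell,\ell')$, we can relabel the latter so that the two cycles of half-length $t$ coincide, and then delete both. We call this {\em replacing $t$ by $\ell,\ell'$}. Superposing relabelled decompositions in this manner is a device used in \cite{BHMS}.

\begin{lemma}\label{zero}
If $b\ge3$, then every feasible list has an even system in $K_{a,b}$.
\end{lemma}

\begin{proof}
If $s=2$, the two entries are equal and we repeat one cycle. Let $s=3$. If all entries equal $\ell$, inflate the triple in $K_{3,3}$ when $\ell$ is odd, and the three 4-cycles of $K_{2,3}$ when $\ell$ is even. The latter uses $\ell+1\le b$ columns. Otherwise put $p=\ell_2+\ell_3-\ell_1\ge1$. If $p=1$, use a cycle with a chord. If $p\ge2$, take the triple for $(p+1,p+1,p)$. Subdivide $\ell_1-\ell_3-1$ times along the first and second cycles, and $\ell_1-\ell_2$ times along the first and third.

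For $s\ge4$, put $t=\min(\ell_1,\ell_{s-1}+\ell_s-1)$, but lower $t$ to $a-1$ if $t=\ell_2=a=b$. The list $(\ell_1,\dots,\ell_{s-2},t)$ has either the same value of $\sum(\ell_i-1)$ as $L$ or two entries equal to $\ell_1$, and so it satisfies (\ref{poly}). So does $(t,\ell_{s-1},\ell_s)$, after reordering. Neither list is the excluded one. Apply induction to the first list, and replace $t$ by $\ell_{s-1},\ell_s$.
\end{proof}

\begin{lemma}\label{grow}
Let $Z$ be a cycle of $K_{a,b}$ with row set $Y$. Let $S$ be a set of at least two rows that meets $Y$ but does not contain $Y$. Then there is a cycle $E$ with row set $S$ such that $Z+E$ is a cycle with row set $S\cup Y$.
\end{lemma}

\begin{proof}
Let $p=|S\cap Y|$. If $p=1$, let $E$ share one edge with $Z$ and be otherwise disjoint from it.

If $p\ge2$, take a triple $Z_0,Z_1,E$ for $(p+1,p+1,p)$ in $K_{p+1,p+1}$, and choose $y\in Y\setminus S$. Identify the rows of $Z_0$ with those of $(S\cap Y)\cup\{y\}$, in their cyclic order on $Z$, so that $y$ is the row missed by $E$. Every column meets an edge common to $Z_0$ and $Z_1$. By subdividing these edges we can turn $Z_0$ into $Z$. Finally, insert the rows of $S\setminus Y$ by subdividing an edge common to $E$ and $Z_1$. In all, $|S\cup Y|\le b$ columns are used.
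\end{proof}

\begin{lemma}\label{cap}
Let $L$ have entries in $[2,a-1]$, with $\sum(\ell_i-1)\ge a-1$. Then there are cycles with half-lengths $L$ whose sum is a cycle through all rows, and whose loads differ by at most one.
\end{lemma}

\begin{proof}
Choose the first cycle arbitrarily, and add the others in order by Lemma~\ref{grow}, with $Z$ the current sum. While some rows are unused, give the $i$th cycle $\ell_i-1$ unused rows, or all of them if there are fewer, and fill up with rows of load $1$. This is possible because, as long as unused rows remain, at least $\ell_1$ rows have load $1$. By hypothesis all rows are eventually used, and at that moment all loads are $1$ or $2$. Put each later cycle on the least loaded rows.
\end{proof}

\section{Proof of the main result}

From now on, $L$ lists the half-lengths of the cycles of length at least $4$. Under (A3), Condition (A5) is equivalent to (\ref{poly}). We begin with necessity. The parity argument for (E3) is Kotzig's argument for cubic bipartite graphs \cite{Kot}.

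\begin{lemma}\label{nec}
The conditions of Theorem~\ref{main} are necessary.
\end{lemma}

\begin{proof}
Conditions (A1)--(A3) are clear. Condition (A5) is \cite[Lemma 3.1]{BS}: if a graph $\G$ with even multiplicities is decomposed into $k$ cycles, then each has length at most $\frac12|E(\G)|-k+2$. The cycles of length at least $4$ form an even or odd system according to the parity of $\lambda$. This gives (A4) and excludes (E1).

Suppose that three Hamilton cycles of $K_{a,a}$ form a triple. Their pairwise intersections are 1-factors, which we regard as bijections $\pi_1,\pi_2,\pi_3$ from the rows to the columns. The permutations $\pi_1^{-1}\pi_2$, $\pi_2^{-1}\pi_3$, $\pi_3^{-1}\pi_1$ are $a$-cycles whose product is the identity. Hence $a$ is odd, which excludes (E3).

The complement of a Hamilton cycle of $K_{4,4}$ is a Hamilton cycle. It is not a sum of two 4-cycles, and by the preceding paragraph it is not a sum of two Hamilton cycles. This excludes (E2).
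\end{proof}

Sufficiency will follow from Theorems~\ref{odd} and \ref{even}. The first of them contains the case $\lambda=1$, since an odd system with the least possible number of edges uses no edge twice.

\begin{theo}\label{odd}
Let $2\le a\le b$, where $a,b$ are even or $a=b$, and put $r=\lfloor a/2\rfloor$. Let $L$ have entries in $[2,a]$, with $\sigma(L)\ge rb$. Then $K_{a,b}$ has an odd system for $L$, unless $a=b=2$ and $|L|$ is even, or $a=b=4$ and $L$ is $(4,2,2)$ or $(4,4,4)$.
\end{theo}

\begin{proof}
We use induction on $a+b$, and then on $s=|L|$. Put $\eps=\sigma(L)-rb$. The case $a=b=2$ is trivial. If $a=b=4$ and $\ell_1=4$, then $L$ is feasible; take an even system and replace one Hamilton cycle by its complement. We exclude these cases from now on.

Suppose that $\eps>0$, so that $s\ge r+1$. If $\eps\ge\ell_s$, delete $\ell_s$, apply induction, and replace $\ell_1$ by $\ell_1,\ell_s$. This fails only if $L=(a^s)$ with $a=b\ge6$ even. In that case use Lemma~\ref{corner}(a) if $s=r+1$, and otherwise add a repeated Hamilton cycle to a system for $(a^{s-2})$. If $\eps<\ell_s$ and $t=\ell_{s-1}+\ell_s-\eps\le a$, apply induction with $t$ in place of these two entries, and then replace $t$ by them. Neither reduction produces an excluded list. We may therefore assume that $\eps=0$ or
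\begin{equation}\label{star}
0<\eps<\ell_s\quad\mbox{and}\quad\ell_{s-1}+\ell_s>a+\eps .
\end{equation}
Note that (\ref{star}) implies $\ell_r\ge\ell_{s-1}\ge a/2+1$. If $a\le3$, then (\ref{star}) is impossible, and the case $\eps=0$ is obvious. So let $a\ge4$.

Suppose that more than $r$ entries are at least $b-1$. Then $a=b$. Since $(r+1)(a-1)>ra$, condition (\ref{star}) holds and $s=r+1$. If $g$ entries equal $a-1$, then $\eps=a-g$, and (\ref{star}) forces $g\ge3$. Now Lemma~\ref{corner}(b) applies.

We may thus assume that $\ell_i\le b-2$ for all $i>r$. Put $d_i=\ell_i-2$ for $1\le i\le r$. The {\em standard grouping} of some positive integers, with bound $\mu$, is formed as follows. Each integer other than $1$ is a group by itself, the ones are paired, and a leftover $1$ is added to a group whose sum is less than $\mu$.

\medskip
{\it Case 1: $a$ and $b$ are even.} Take the standard grouping of the positive $d_i$ with bound $\mu=\min(a,b-2)$. Let $L'$ consist of the group sums and $\ell_{r+1},\dots,\ell_s$. Its entries lie in $[2,\mu]$, and $\sigma(L')=r(b-2)+\eps$. By induction, $K_{a,b-2}$ has an odd system for $L'$. Apply Lemma~\ref{groups}, with $X$ the set of rows, and take $T_i$ empty when $d_i=0$. Lemma~\ref{extend}, with all $e_i=2$, then gives an odd system for $L$. This argument can fail in three ways.

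(i) {\it Exactly one $d_i$ is positive.} Then $L=(\ell,2^f)$, where $\eps=0$ and $\ell$ is even. If $\ell=b$, use Lemma~\ref{special}(c). If $(a,b,\ell)=(4,6,4)$, use Lemma~\ref{special}(b). Otherwise $\ell\le b-2$ and $f\ge r$. Decompose $K_{a,2}$ into $r$ 4-cycles, and apply induction to $K_{a,b-2}$.

(ii) {\it At least two $d_i$ are positive, and a leftover $1$ cannot be placed.} For $a=b=4$ only the lists $(3,3,2)$ and $(2^4)$ remain, and they have no leftover. So $\mu\ge4$, exactly one $d_i$ is $1$, and all other positive $d_i$ equal $\mu$. Hence $a=b\ge6$ and $\eps=0$. As $\sigma(L)$ is even, $L$ contains a second $3$, so it begins with $(a^{r-1},3,3)$. If $\ell_s=2$, run the argument with the roles of $\ell_r$ and $\ell_s$ exchanged. Otherwise $L=(a^{r-1},3^{a/3})$, and we use Lemma~\ref{special}(d).

(iii) {\it $L'$ is an excluded list.} Then $(a,b)=(4,6)$. Since $\eps<4$, we have $L'=(4,2,2)$. The group sums are at most $3$, so $L=(4,4,4)$. Use the single group $\{2,2\}$ instead, which gives $L'=(4,4)$.

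\medskip
{\it Case 2: $a=b\ge5$ is odd.} If $\eps=0$ and all entries are $2$ or $a$, use Lemma~\ref{special}(a). Otherwise some $d_i$ lies in $[1,a-3]$. For $\eps=0$ this holds because fewer than $r$ entries equal $a$, and for $\eps>0$ because (\ref{star}) gives $3<\ell_r<a$.

If some $d_i$ is $1$, form a special group from one or two of the ones, so that an even number of ones remains. Otherwise let the smallest positive $d_i$ form the special group. Its sum $p$ satisfies $1\le p\le a-3$. Take the standard grouping of the other positive $d_i$, which has no leftover. Let $L'$ consist of these other group sums and $\ell_{r+1},\dots,\ell_s$. With $a'=a-2$, the entries of $L'$ lie in $[2,a']$, and $\sigma(L')=ra'+\eps-p$.

{\it Claim:} For large odd $\Lambda$, the graph on $a$ rows and $a'$ columns with multiplicity $\Lambda$ decomposes into cycles with half-lengths $L'$, 2-cycles, a path of half-length $p$ joining two rows, and a matching that covers the columns.

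Given the claim, Lemmas~\ref{groups} and \ref{extend} complete the proof, with $X$ the set of rows, $\delta=2$, and all $e_i=2$.

{\it Proof of the claim:} We start from $K_{a',a'}$, let $X$ be its set of columns, and add two rows $\alpha,\beta$. Put $r'=r-1$, so that $a'=2r'+1$. As $\sigma(L')>r'a'$, we can choose the $r'$ largest entries $\ell'_i$ of $L'$. Put $d'_0=p-1$ and $d'_i=\ell'_i-2$ for $1\le i\le r'$. All of these are at most $a'-2$.

Suppose that the number of positive $d'_i$ is not one. Then they have a standard grouping with bound $a'$. The group sums and the unchosen entries of $L'$ add up to $r'a'+\eps$, so by induction they have an odd system in $K_{a',a'}$. Apply Lemma~\ref{groups}, keeping the graph for $d'_0$ a single path. Then apply Lemma~\ref{extend} with $e_0=1$ and all other $e_i=2$. This proves the claim.

Suppose next that only $d'_1$ is positive. Then $p=1$, and so $\eps=0$. We have $L'=(\ell,2^f)$; when $r'=1$, this is because $\sigma(L')=5$. Since $2f\ge r'a'-1\ge2r'$, we may choose $r'$ entries equal to $2$ instead, and argue as before.

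Finally, suppose that only $d'_0$ is positive. Then $L'=(2^f)$, and $2f\ge r'a'+1$ gives $f\ge r'+1$. By induction, $K_{a',a'}$ has an odd system for $(p+1,2^{f-r'-1})$, whose sum is $r'a'+\eps$. Cut its first cycle into paths $[y,w,z]$, $[z,w',y']$, and $P$, where $y,z,y'$ are columns. Form the cycles $(\alpha,y,w,z)$ and $(\beta,z,w',y')$, and extend $P$ by the edges $\beta y$ and $y'\alpha$. The other $a'-3$ columns form $r'-1$ further 4-cycles with $\alpha$ and $\beta$. This proves the claim.
\end{proof}

In the next theorem one cycle may be {\em marked}. It counts $-1$, rather than $+1$, towards the load of each of its rows. We will use it to attach an even system to an odd one.

\begin{theo}\label{even}
Let $2\le a\le b\le\rho$ and $b\ge3$. Let $L^+$ be a feasible list that consists of a list $L$ and at most one marked entry $t$, where $t=0$ if no entry is marked. If $\sigma(L)\le\rho a+t$, then $K_{a,b}$ has an even system for $L^+$ in which every load is at most $\rho$.
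\end{theo}

\begin{proof}
We use induction on $a$. Let $s=|L|$. If $s\le\rho$, or if all entries of $L$ equal $a$, then any even system will do, and Lemma~\ref{zero} provides one. So assume that $s>\rho\ge a\ge3$ and that some entry of $L$ is less than $a$.

The loads add up to at most $\rho a$, so it is enough to make them differ by at most one. Observe that if a system contains a cycle $H$ through all rows, then Lemma~\ref{grow} lets us {\em insert} a cycle $E$ on any proper subset of at least two rows: we add $E$ and change $H$ to $H+E$. Inserting an unmarked cycle on the least loaded rows, or the marked cycle on the most loaded rows, keeps the loads within one of each other.

\medskip
{\it Case 1: $L^+$ has an entry $a$.} If there is exactly one such entry, apply Lemma~\ref{cap} to the entries of $L$ that are less than $a$. There are at least $a$ of them. Use their sum as the cycle of half-length $a$. If there are several such entries, apply Lemma~\ref{zero} to all of them together with one smaller entry of $L$. In both cases, insert the remaining cycles.

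\medskip
In the other two cases all entries of $L^+$ are less than $a$. Put $\nu=\rho a+t-\sigma(L)$. If $\nu\ge\rho$, we may discard a row and apply induction, so assume that $\nu<\rho$.

\medskip
{\it Case 2: $\nu=0$ and $\ell_{s-1}+\ell_s\ge a+2$.} By the pigeonhole principle, some nonempty sublist $L_1$ of at most $a$ entries of $L$ has a sum divisible by $a$. This sum is at most $a(a-1)$, so the remaining entries of $L$ form a list $L_2$ with sum at least $a$. Hence both lists have at least two entries, and Lemma~\ref{cap} applies to both. The loads obtained for $L_1$ are all equal.

If there is a marked entry, use Lemma~\ref{grow} to add its cycle to the family for $L_2$, on the most loaded rows. Each of the two families still sums to a cycle through all rows. Relabel the first family so that these sums coincide. The union is an even system whose loads differ by at most one.

\medskip
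{\it Case 3: $\nu>0$ or $\ell_{s-1}+\ell_s\le a+1$.} Let $j=\rho-1$ if $\rho$ is odd and $\nu>0$, and let $j=\rho$ otherwise. We choose $j$ entries of $L$, whose cycles will pass through the last row. If $j$ is even, divide them into pairs. If $j$ is odd, divide them into the three entries $\ell_1,\ell_{s-1},\ell_s$ and some pairs. Form a list $L'$ from $L$ by the following substitutions.
\begin{itemize}
\item A pair $\ell,\ell'$ becomes $\ell+\ell'-2$ if $\ell+\ell'\le a+1$. Otherwise $\ell,\ell'\ge3$, and the pair becomes $\ell-1,\ell'-1$.
\item The three entries become $\ell_1-1$ and $\ell_{s-1}+\ell_s-2$ if $\ell_1\ge3$. If $\ell_1=2$, they become a single $3$. In that case $a\ge4$, since for $a=3$ the number $\sigma(L)=3\rho+t$ would be odd.
\end{itemize}
The entries of $L'$ lie in $[2,a-1]$, and
$$3(a-1)-3\le\rho(a-2)<\sigma(L')=\sigma(L)-j\le\rho(a-1)+t .$$
So $L'$, together with the marked entry, is feasible for $K_{a-1,b}$, and induction gives an even system.

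Let $X$ be the set of columns. Whenever a substitution produced two entries, open the two cycles into $X$-paths by Lemma~\ref{open}. This is possible because both miss a column and one misses two. Then cut cycles and paths at columns, so as to obtain an $X$-path of half-length $\ell-1$ for each chosen entry $\ell$. The loads of the first $a-1$ rows are unchanged. Each column is an end of an even number of these $j$ paths. Closing all of them through the last row therefore gives an even system for $L^+$, in which that row has load $j\le\rho$.
\end{proof}

We can now prove the main theorem.

\bigskip
\begin{proofof}{Theorem~\ref{main}}
Necessity is Lemma~\ref{nec}. For sufficiency, by Lemma~\ref{parity} we only need a system for $L$, of the same parity as $\lambda$, with loads at most $\lfloor\lambda b/2\rfloor$. The number of 2-cycles is then correct by (A3).

Let $\lambda$ be even. The case $b=2$ is trivial. Otherwise $L$ is feasible, and Theorem~\ref{even} applies with $\rho=\lambda b/2$ and $t=0$.

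Let $\lambda$ be odd, and put $\tau=\lfloor a/2\rfloor b$ and $\rho=(\lambda-1)b/2$. Then $\tau\le\sigma(L)\le\tau+\rho a$, and the bound on the loads is $\lfloor b/2\rfloor+\rho$. In an odd system for a list with sum $\tau$, every load is $\lfloor b/2\rfloor$. So Theorem~\ref{odd} suffices if $\lambda=1$, and also if $|L|\le\lfloor b/2\rfloor+\rho$, which always holds when $a=2$. We may therefore assume that $a\ge3$, $\rho\ge b$, and $|L|>\lfloor b/2\rfloor+b$.

Let $L_1$ be the longest initial segment of $L$ with sum at most $\tau-2$. Let $L_2$ be the rest of $L$, let $\ell$ be its largest entry, and put $t=\tau-\sigma(L_1)$. Then $2\le t\le\ell+1$. Also $t\le a$, because if $\ell=a$ then $a$ divides $t$. The list $(L_1,t)$ is excluded in Theorem~\ref{odd} only if $a=b=4$ and $L=(4,2^f)$ with $f\ge6$. In that case take $L_1=(2,2,2)$, $t=2$, and $L_2=(4,2^{f-3})$ instead, and note that $|L_2|\ge\ell=4$.

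\medskip
{\it Case 1: $|L_2|\ge\ell$.} Then $(L_2,t)$ is feasible, and $\sigma(L_2)\le\rho a+t$. Take an odd system for $(L_1,t)$ from Theorem~\ref{odd}, and an even system for $(L_2,t)$, with $t$ marked, from Theorem~\ref{even}. Relabel so that the two cycles of half-length $t$ coincide, and delete both. The result is an odd system for $L$ with loads at most $\lfloor b/2\rfloor+\rho$.

\medskip
{\it Case 2: $|L_2|<\ell$.} Then $|L_1|>3b/2-\ell$, and so $\ell(3b/2-\ell)<ab/2$. The left side is concave in $\ell$, and is at least $ab/2$ both at $\ell=a/2$ and at $\ell=a$. Hence $\ell<a/2$, and in particular $a\ge5$. It follows that $|L_1|>b$, so the last entry of $L_1$ is also less than $a/2$.

Take the shortest initial segment of $L$ with sum at least $\tau$, say $\tau+\eps$. Its last two entries $u,u'$ satisfy $\eps<u'\le u<a/2$. If $\eps>0$, substitute $u+u'-\eps$ for them. Theorem~\ref{odd} gives an odd system for the resulting list, whose sum is $\tau$. If $\eps>0$, replace $u+u'-\eps$ by $u,u'$. Then restore each later entry $v$ of $L$, replacing $u$ by $u,v$. We make at most $|L_2|$ replacements, and each raises a load by at most two. As $2|L_2|<a\le\rho$, the loads stay within the bound.
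\end{proofof}

\begin{proofof}{Corollary~\ref{cor}}
Condition (A4) follows from (A3). If $\lambda$ is even, then $\sigma(L)\ge a^2>3a-4$, which gives (A5). Counting edges rules out (E1), (E3), and all of (E2) except the list $(8,4,4)$ with $\lambda=1$.
\end{proofof}

\section{More cycle decompositions of $\lambda K_{n\times m}$}

Lemma~\ref{open} also lets us add a whole part to a complete multipartite multigraph.

\bigskip
\begin{proofof}{Theorem~\ref{multi}}
We use induction on the number of parts. Let $U$ be a part, let $X$ be the union of the other parts, and put $\G_0=\G-U$. Then $|X|\ge2m$, and the half-lengths $\tau$ of $\G_0$ and $\tau_1$ of $\lambda K_{X,U}$ are both even. The entries of $L$ lie in $[2,m]$.

If $\G_0=K_{4,4}$ and $L=(4,2^f)$, decompose $\G_0$ into 4-cycles and apply Corollary~\ref{cor} to $\lambda K_{X,U}$. Otherwise let $L_1$ be the longest initial segment of $L$ with sum at most $\tau-2$. Put $t=\tau-\sigma(L_1)$, and let $\ell\ge\ell'$ be the next two entries. Then $2\le t\le\ell+1$. If $t=\ell+1$, then $\ell<m$ because $\tau$ and $m$ are even, and $\ell'\ge3$ because $\tau_1$ is even. In particular, $t\le m$ in all cases.

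By induction or Corollary~\ref{cor}, $\G_0$ decomposes into cycles with half-lengths $(L_1,t)$. Cut the last of them into paths $P_1',P_2'$ of half-lengths $p_1=\min(t,\ell)-1$ and $p_2=t-p_1$. Put $d_1=\ell-p_1$ and $d_2=\ell'-p_2$. Both lie in $[1,m-1]$.

Next, decompose $\lambda K_{X,U}$ into cycles for the remaining entries of $L$ and two $X$-paths $P_1,P_2$ that have common ends and half-lengths $d_1,d_2$. If $d_1+d_2\le m$, use Corollary~\ref{cor} and cut a cycle of half-length $d_1+d_2$. Otherwise $d_1,d_2\ge2$, and we use Corollary~\ref{cor} and Lemma~\ref{open}.

Let $S_i$ and $S_i'$ be the sets of internal vertices in $X$ of $P_i$ and $P_i'$, respectively. The sets $S_1'$ and $S_2'$ are disjoint, and
$$|S_i|+|S_i'|=d_i+2p_i-2\le2m-2,\qquad |S_1\cap S_2|+|S_1'|+|S_2'|\le d_1+2t-3\le2m-2 .$$
By Hall's Theorem, we can permute $X$ in the decomposition of $\lambda K_{X,U}$ so that all four paths have the same ends and $S_i\cap S_i'=\emptyset$ for $i=1,2$. Then $P_1\cup P_1'$ and $P_2\cup P_2'$ are cycles of half-lengths $\ell$ and $\ell'$.
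\end{proofof}

Theorem~\ref{multi} does not cover odd cycles or cycles longer than $2m$, so it leaves Problem~\ref{prob} unresolved for $n\ge3$.

\section{Cycle decompositions for special lists}

It remains to give the constructions quoted in the proof of Theorem~\ref{odd}. They do not depend on Section 3. Put $r=\lfloor a/2\rfloor$. Label the rows and columns of $K_{a,a}$ by $x_i$ and $w_i$ for $i\in\mathbb Z_a$, and let $\Delta_d$ be the 1-factor $\{x_iw_{i+d}:i\in\mathbb Z_a\}$. Then $\Delta_d\cup\Delta_{d+1}$ is a Hamilton cycle. The union $\Delta_d\cup\dots\cup\Delta_{d+3}$ decomposes into the 4-cycles $(x_i,w_{i+d+1},x_{i+1},w_{i+d+3})$.

\begin{lemma}\label{special}
There are odd systems for the following lists.
\begin{description}
\item[(a)] $(a^h,2^f)$ in $K_{a,a}$, where $a$ is odd and $ha+2f=ra$.
\item[(b)] $(4,2^4)$ in $K_{4,6}$.
\item[(c)] $(a,2^{a(a-2)/4})$ in $K_{a,a}$, where $a\ge6$ is even.
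\item[(d)] $(a^{r-1},3^{a/3})$ in $K_{a,a}$, where $6$ divides $a$.
\end{description}
\end{lemma}

\begin{proof}
(a) Here $r-h$ is even. Divide $\Delta_0,\dots,\Delta_{2r-1}$ into $h$ runs of two and $(r-h)/2$ runs of four.

(b) Use $(x_1,w_1,x_2,w_2,x_3,w_3,x_4,w_4)$, $(x_3,w_1,x_4,w_5)$, $(x_1,w_3,x_2,w_5)$, $(x_1,w_2,x_4,w_6)$, and $(x_2,w_4,x_3,w_6)$.

(c) For $a=6$, use one run of two and one run of four. To pass from $a$ to $a+2$, add rows $y,y'$ and columns $z,z'$. Write the Hamilton cycle as $(x,w,\dots,w',x',\dots)$, where $x,x'$ are distinct rows and $w,w'$ are distinct columns. Replace its edges $xw$ and $w'x'$ by the paths $[x,z,y,w']$ and $[w,y',z',x']$. Add the 4-cycles $(x,z',y,w)$ and $(x',z,y',w')$. The edges that remain form two copies of $K_{2,a-2}$, which decompose into 4-cycles.

(d) The graph $\Delta_{-1}\cup\dots\cup\Delta_2$ contains the 6-cycles $(x_i,w_i,x_{i+1},w_{i+2},x_{i+2},w_{i+1})$ for $i\equiv0\pmod3$. Its remaining edges form two disjoint cycles. One is made of the paths $[w_{i-1},x_i,w_{i+2}]$, and the other of the paths $[w_{i+1},x_{i+1},w_{i+3},x_{i+2},w_{i+4}]$. Add the 4-cycle $(x_0,w_1,x_1,w_2)$, modulo $2$, both to the 6-cycle with $i=0$ and to the union of these two cycles. We obtain a 6-cycle and a Hamilton cycle. The other $\Delta_d$ give $r-2$ more Hamilton cycles.
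\end{proof}

\begin{lemma}\label{corner}
The graph $K_{a,a}$ has odd systems for the following lists.
\begin{description}
\item[(a)] $(a^{r+1})$, where $a\ge6$ is even.
\item[(b)] $(a^{r+1-g},(a-1)^g)$, where $a\ge4$ and $3\le g\le r+1$.
\end{description}
\end{lemma}

\begin{proof}
(a) Let $Z=\Delta_{-1}\cup\Delta_0=(x_1,w_1,\dots,x_a,w_a)$ and $H=\Delta_1\cup\Delta_2$. They belong to a decomposition of $K_{a,a}$ into $r$ Hamilton cycles. We need a cycle $E$ that misses exactly $x_1$ and $w_2$, contains the edge $x_2w_4$, and makes $Z+E$ a Hamilton cycle. For $a=6$, take
$$E=(x_2,w_1,x_6,w_6,x_3,w_3,x_5,w_5,x_4,w_4),$$
for which $Z+E=(x_1,w_1,x_6,w_5,x_4,w_3,x_5,w_4,x_2,w_2,x_3,w_6)$. For larger $a$, repeatedly inflate the last row of $Z$.

Let $Q=(x_1,w_2,x_2,w_4)$. Then $E+Q$ is a Hamilton cycle. So is $H+Q$, which arises from $H$ by changing the subpath $[w_2,x_1,w_3,x_2,w_4]$ to $[w_2,x_2,w_3,x_1,w_4]$. Replace $Z$ and $H$ by $Z+E$, $E+Q$, and $H+Q$.

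(b) For $a=4$ we have $g=3$. With subscripts in $\mathbb Z_3\cup\{\infty\}$, use the three translates of $(x_\infty,w_\infty,x_1,w_2,x_2,w_1)$.

Let $a\ge5$, and put $u=g-2\le r-1$, $u_1=\lfloor u/2\rfloor$, and $u_2=\lceil u/2\rceil$. The $r$ Hamilton cycles $H_j=\Delta_{2j}\cup\Delta_{2j+1}$ with $-u_2\le j<r-u_2$ form an odd system. Define
\begin{align*}
Q_j&=(x_{1-j},w_j,x_{-j},w_{j+1}) && (1\le j\le u_1),\\
Q_{-j}&=(x_{j-1},w_{1-j},x_j,w_{-j}) && (1\le j\le u_2).
\end{align*}
Each of these $u$ cycles $Q_i$ consists of three consecutive edges of $H_i$ and a chord, namely the edge between the first two vertices listed. So $H_i+Q_i$ is a cycle of half-length $a-1$.

We now split $H_0=(\dots,x_{-1},w_0,x_0,w_1,x_1,\dots)$. Let $n=a-1-u\ge3$, and take a triple $Z,E,C$ for $(n,n,n-1)$ from Lemma~\ref{base}. The row missed by $C$ has both of its edges in $Z$ and $E$. Its two neighbours lie on $C$, so their other edges in $Z$ belong to $C$. Subdivide one of these two edges $u_2$ times, and the other $u+1-u_2\ge u_2$ times. Now $Z$ has half-length $a$, and $C$ has half-length $a-1$. Identify $Z$ with $H_0$ so that the missed row is $x_0$. Then $E$ contains the path $[w_0,x_0,w_1]$, and avoids the $2u_2$ vertices of $H_0$ on either side of this path.

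Add $Q_1,\dots,Q_{u_1}$ and then $Q_{-1},\dots,Q_{-u_2}$ to $E$, one at a time. At each step the chord of $Q_i$ lies on the current cycle, and its other two vertices do not. So the final sum $E'$ is a cycle of half-length $n+u=a-1$. Replace $H_0$ by $C$ and $E'$, and replace $H_i$ by $H_i+Q_i$ whenever $Q_i$ is defined. The sum of the system is unchanged. It now has $r+1$ cycles, of which $u+2=g$ have half-length $a-1$ and the rest are Hamilton cycles.
\end{proof}

\end{document}
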